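# Ephemeral modules and γ-sheaves by refinement of covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkouk and Petit proved that persistence modules modulo ephemeral modules are γ-sheaves, and that the quotient functor preserves the interleaving distance. We give a short proof of both statements that treats the abelian and derived cases together. The equivalence follows from one observation: an Alexandrov-open cover of a γ-open set has a γ-open refinement. The isometry follows from a formula that lifts morphisms at the cost of an arbitrarily small shift. We also show that, for any two comparable topologies, the refinement property is necessary as well as sufficient for the equivalence.

## 1. The theorem

Let $k$ be a ring, $V$ a finite-dimensional real vector space, and $\gamma\subset V$ a convex cone that contains $0$ and has nonempty interior. A set $W\subset V$ is *Alexandrov-open* if $W+\gamma=W$. It is *γ-open* if it is also open in the usual topology. Since $\operatorname{Int}\gamma+\gamma=\operatorname{Int}\gamma$, every set of the form $A+\operatorname{Int}\gamma$ is γ-open.

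Write $\mathrm{Sh}_a$ and $\mathrm{Sh}_\gamma$ for the categories of sheaves of $k$-modules for these two topologies. As in [BP], we regard the objects of $\mathrm{Sh}_a$ as persistence modules (see [Cu]). The identity of $V$ is a continuous map $\beta$ from the Alexandrov topology to the γ-topology. Its direct image

$$P=\beta_*:\mathrm{Sh}_a\longrightarrow \mathrm{Sh}_\gamma$$

restricts a sheaf to the γ-open sets. A module $F$ is *ephemeral* if $PF=0$.

Fix any $v\in-\operatorname{Int}\gamma$. For $t\ge 0$ and $W$ open in either topology, we have $W\subset W+tv$. On both categories define

$$(T_tF)(W)=F(W+tv),\qquad \chi_t:T_tF\to F\ \text{ the restriction map}.$$

The functors $T_t$ are exact, so $T_t$ and $\chi_t$ pass termwise to derived categories. A *$c$-interleaving* of $F$ and $F'$ is a pair $f:T_cF\to F'$, $g:T_cF'\to F$ with

$$g\circ T_cf=\chi_{2c},\qquad f\circ T_cg=\chi_{2c}.$$

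The *interleaving distance* $d^v(F,F')\in[0,\infty]$ is the infimum of the $c\geq 0$ for which such a pair exists.

**Theorem 1 (Berkouk–Petit).** *The functor $P$ is exact. Consider either of the following settings.*

- *Abelian: $\mathcal A=\mathrm{Sh}_a$, $\mathcal B=\mathrm{Sh}_\gamma$, and $\mathcal N\subset\mathcal A$ consists of the ephemeral modules.*
- *Derived: $\mathcal A=D(\mathrm{Sh}_a)$ and $\mathcal B=D(\mathrm{Sh}_\gamma)$, both bounded or both unbounded, and $\mathcal N\subset\mathcal A$ consists of the complexes with ephemeral cohomology.*

*Then:*

**(a)** *$P$ induces an equivalence $\mathcal A/\mathcal N\simeq\mathcal B$.*

**(b)** *$d^v(F,F')=d^v(PF,PF')$ for all $F,F'\in\mathcal A$.*

This comprises Theorem 3.6, Proposition 3.15, Theorem 4.21 and Corollary 4.26 of [BP]. There $k$ is a field and $\gamma$ is closed and proper; we do not need these hypotheses. The comparison with the convolution distance in [BP, §5] is a separate result and is not treated here.

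## 2. Earlier proofs and what is new

Chazal, Crawley-Boevey and de Silva [CCS] introduced the quotient by ephemeral modules in one parameter, under the name *observable category*. The later work relevant here is as follows.

- **Berkouk and Petit [BP].** For (a), they construct a morphism of sites $\alpha$ in the direction opposite to $\beta$. They identify $\alpha^{-1}$ with $\beta_*$, prove that $\alpha_*$ and $R\alpha_*$ are fully faithful, and apply localization theorems, including Gabriel's [Ga]. For (b), they construct an interleaving of $F$ with $\beta^{-1}\beta_*F$, prove that $\beta^{-1}$ is compatible with the maps $\chi_t$, and use the triangle inequality. Their derived constructions use homotopically injective resolutions.
- **Harsu and Hyry [HH]** extend the abelian statements to continuous posets. They identify Alexandrov sheaves with functors and establish a right adjoint of $P$ by gluing on a basis.
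- **Miller [Mi, Proposition 3.14(5)]** notes that the exactness of $\beta_*$ and the isomorphism $\beta_*\beta^{-1}\cong\mathrm{id}$ can be checked on stalks. Together with formal localization theory, this is the shortest earlier route to (a) that I know. Written out, it uses the exactness of filtered colimits and the two computations
$$(\beta_*F)_x\cong\varinjlim_{t\downarrow0}F_{x+tv},\qquad \varinjlim_{t\downarrow0}G_{x+tv}\cong G_x\qquad(F\in\mathrm{Sh}_a,\ G\in\mathrm{Sh}_\gamma).$$
- Related descriptions of the quotient are given by Kuwagaki and Zhang [KZ], using almost mathematics and ∞-categories, and by Bauer, Gusel and Scoccola [BGS], using observable morphisms and semicontinuous modules.

**What is new.**

1. We deduce (a) directly from a three-line lemma about covers. The proof uses no morphism of sites, no right adjoint of $P$, no description of sheaves as functors, and no localization theorem. Compared with Miller's route, the saving is that this one lemma replaces both stalk computations and the appeal to filtered colimits.
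2. We deduce (b) from two one-line identities for a lifting operation. We need no compatibility of $\beta^{-1}$ with shifts, no interleaving of $F$ with $\beta^{-1}\beta_*F$, no triangle inequality, and no resolutions.
3. Theorem 2 shows that the covering property is exactly what the abelian equivalence requires. I have not found this converse in the literature.

**Borrowed ideas.** The covering property is an instance of *cocontinuity* [SGA4, Exp. III, §2], whose consequences for sheaves are classical. We prove the two that we need. Step 3 below is the argument of Gabriel and Zisman [GZ, I.1.3], written out. The inclusions (3), and a version of the map $\sigma_t$, occur in [BP]. Composing shifted morphisms as in §4 is standard in persistence theory; see [Sc].

The proof of Theorem 1 assumes only the basic definitions of sheaf theory and of quotient and derived categories.

## 3. The equivalence

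**Lemma.** *Every cover of a γ-open set $U$ by Alexandrov-open subsets $W_i$ has a γ-open refinement.*

*Proof.* Let $x\in U$. For small $t>0$ the point $y=x+tv$ lies in $U$, hence in some $W_i$. Then

$$x\in y+\operatorname{Int}\gamma\subset W_i,$$

and $y+\operatorname{Int}\gamma$ is γ-open. ∎

Thus, on a γ-open set, "locally" means the same thing in both topologies.

Let $S=\beta^{-1}$ be the inverse image functor. As for any continuous map, $S$ is exact and left adjoint to $P$. Write $\eta:\mathrm{id}\to PS$ for the unit and $\varepsilon:SP\to\mathrm{id}$ for the counit.

**Step 1: $P$ is exact.** Direct images are left exact. Let $F\to F'$ be an epimorphism in $\mathrm{Sh}_a$. A section of $F'$ over a γ-open set lifts to $F$ on each member of an Alexandrov-open cover. By the Lemma, it lifts on each member of a γ-open cover. So $PF\to PF'$ is an epimorphism.

**Step 2: $\eta$ is invertible.** Let $G\in\mathrm{Sh}_\gamma$ and let $U$ be γ-open. By the definition of inverse image, an element of $(SG)(U)$ is a family of germs $(s_x\in G_x)_{x\in U}$ that comes Alexandrov-locally from sections of $G$. That is, $U$ has an Alexandrov-open cover $(W_i)$ such that $s_x=(g_i)_x$ for $x\in W_i$, where $g_i$ is a section of $G$ on a γ-open set containing $W_i$. The unit sends a section of $G$ to its family of germs.

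By the Lemma, we may take the $W_i$ to be γ-open. The sections $g_i|_{W_i}$ have the same germs on overlaps, so they glue. The result is the unique element of $G(U)$ with germs $(s_x)$. Hence $\eta$ is bijective on $U$.

The functors $P$ and $S$ are exact, so they pass termwise to derived categories, together with $\eta$, $\varepsilon$ and the adjunction identities. In both settings of Theorem 1, the identity $P\varepsilon_F\circ\eta_{PF}=\mathrm{id}$ now gives

$$P\varepsilon_F=\eta_{PF}^{-1}.\tag{1}$$

**Step 3: passing to the quotient.** By Step 1, in both settings $\mathcal N$ is the kernel of $P:\mathcal A\to\mathcal B$. It is therefore a Serre subcategory in the abelian setting and a thick triangulated subcategory in the derived one.

The quotient $Q:\mathcal A\to\mathcal A/\mathcal N$ is formed by inverting the morphisms whose kernel and cokernel (respectively, whose cone) lie in $\mathcal N$. By exactness, these are the morphisms that $P$ inverts. Hence $P=\bar PQ$ for a functor $\bar P:\mathcal A/\mathcal N\to\mathcal B$, and $Q\varepsilon$ is invertible by (1). We obtain natural isomorphisms

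$$\eta:\mathrm{id}\xrightarrow{\ \sim\ }\bar P\,(QS),\qquad Q\varepsilon:(QS)\,\bar P\xrightarrow{\ \sim\ }\mathrm{id}.$$

The second is natural on $\mathcal A/\mathcal N$ because every morphism there is a composite of morphisms $Qh$ and inverses of such morphisms. So $QS$ is a quasi-inverse of $\bar P$. This proves (a). ∎

## 4. The isometry

The following identities hold by definition, since each side is the same translation or the same restriction map:

$$
\begin{gathered}
T_sT_t=T_{s+t},\qquad T_s\chi_t=\chi_tT_s,\qquad \chi_s\circ T_s\chi_t=\chi_{s+t},\\
PT_t=T_tP,\qquad P\chi_t=\chi_tP.
\end{gathered}\tag{2}
$$

In particular $P$ preserves interleavings, so $d^v(PF,PF')\le d^v(F,F')$. For the reverse inequality, fix $t>0$.

**Step 4: $\chi_t$ factors through the counit.** For $W$ Alexandrov-open, the set $W'=W+tv+\operatorname{Int}\gamma$ is γ-open, increases with $W$, and satisfies

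$$W\subset W'\subset W+tv.\tag{3}$$

For $F\in\mathrm{Sh}_a$, the composites

$$F(W+tv)\xrightarrow{\ \mathrm{res}\ }F(W')\xrightarrow{\ \eta_{PF}\ }(SPF)(W')\xrightarrow{\ \mathrm{res}\ }(SPF)(W)$$

therefore define a natural transformation $\sigma_t:T_t\to SP$. By (1), $\varepsilon$ undoes the middle arrow, so

$$\varepsilon\circ\sigma_t=\chi_t.\tag{4}$$

All the functors involved are exact. Hence $\sigma_t$, (2) and (4) pass termwise to derived categories, and the rest of the proof applies in both settings.

**Step 5: lifting morphisms.** For $E,F\in\mathcal A$ and $f:PE\to PF$, put

$$\widetilde f=\varepsilon_F\circ Sf\circ\sigma_t\ :\ T_tE\longrightarrow F.$$

This operation is inverse to $P$ up to $\chi_t$. Indeed, (1), the naturality of $\eta^{-1}$, and (4) give

$$P\widetilde f=P\varepsilon_F\circ PSf\circ P\sigma_t=f\circ P\varepsilon_E\circ P\sigma_t=f\circ\chi_t.\tag{5}$$

For $h:E\to F$, the naturality of $\varepsilon$ and (4) give

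$$\widetilde{Ph}=\varepsilon_F\circ SPh\circ\sigma_t=h\circ\varepsilon_E\circ\sigma_t=h\circ\chi_t.\tag{6}$$

**Step 6: lifting interleavings.** For $f:T_aX\to Y$ and $g:T_bY\to Z$, write

$$g\cdot f=g\circ T_bf:T_{a+b}X\to Z.$$

By (2) and the naturality of $\chi_t$, this product is associative, is preserved by $P$, and satisfies

$$\chi_s\cdot\chi_t=\chi_{s+t},\qquad \chi_t\cdot f=f\cdot\chi_t=f\circ\chi_t.$$

Let $(f,g)$ be a $c$-interleaving of $PF$ and $PF'$. Since $T_cP=PT_c$, Step 5 gives morphisms $\widetilde f:T_{c+t}F\to F'$ and $\widetilde g:T_{c+t}F'\to F$. By (5),

$$P(\widetilde g\cdot\widetilde f)=g\cdot f\cdot\chi_{2t}=P(\chi_{2c+2t}).$$

Apply the lifting operation to both sides. By (6),

$$\widetilde g\cdot\widetilde f\cdot\chi_t=\chi_{2c+3t}.$$

The same holds with $f$ and $g$ exchanged. So $\widetilde f\cdot\chi_{t/2}$ and $\widetilde g\cdot\chi_{t/2}$ form a $(c+3t/2)$-interleaving of $F$ and $F'$. Since $t>0$ was arbitrary, $d^v(F,F')\le d^v(PF,PF')$. This proves (b) and completes the proof of Theorem 1. ∎

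## 5. Agreement with the original formulations

**The functor $\alpha^{-1}$.** In [BP], part (a) is stated for $\alpha^{-1}$, where $\alpha^{-1}F$ is the sheafification of

$$U\longmapsto\varinjlim_{W:\ U\subset W+\operatorname{Int}\gamma}F(W).$$

Here $U$ is γ-open and $W$ is Alexandrov-open. Every such $W$ contains $U$, and $W=U$ is allowed by the proof of the Lemma. The colimit is therefore $F(U)$, so $\alpha^{-1}\cong P$.

**The derived maps $\chi_t$.** In [BP] these are defined on a homotopically injective resolution $F\to I$. Naturality of $\chi_t$ with respect to $F\to I$ shows that they agree with ours.

**The observable category.** A module $F\in\mathrm{Sh}_a$ is ephemeral if and only if $\chi_t:T_tF\to F$ vanishes for every $t>0$. One direction follows from (4). For the other, a γ-open set $U$ is covered by the sets $U-tv$ with $t>0$, and the restriction $F(U)\to F(U-tv)$ is a component of $\chi_t$. If all these maps vanish, then $F(U)=0$.

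On stalks, $\chi_t$ is the structure map $F(x+tv+\gamma)\to F(x+\gamma)$. So for $V=\mathbb R$ and $\gamma$ a half-line, our ephemeral modules are those of [CCS]. Theorem 1(a) then identifies their observable category with $\mathrm{Sh}_\gamma$.

## 6. The covering property is necessary

This section is not needed for Theorem 1.

**Theorem 2.** *Let $k\ne0$. Let a set carry two comparable topologies, called fine and coarse, and let $P$ be the direct image functor from fine sheaves of $k$-modules to coarse ones. The following are equivalent.*

1. *Every cover of a coarse-open set by fine-open subsets has a coarse-open refinement.*
2. *$P$ is exact and induces an equivalence $\mathrm{Sh}_{\mathrm{fine}}/\ker P\simeq\mathrm{Sh}_{\mathrm{coarse}}$.*

*When they hold, the corresponding derived equivalences hold as well.*

*Proof.* Steps 1–3 use nothing about the two topologies except condition 1. They therefore give condition 2 and its derived versions.

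Assume condition 2. We use the following fact [GZ, Proposition I.1.3, dual form]: if a functor has a left adjoint, and induces an equivalence from the localization at the morphisms it inverts, then the unit of the adjunction is invertible. Apply this to $P$ and evaluate the unit on the constant sheaf with value a module $M$. We find that every fine-locally constant function from a coarse-open set to $M$ is coarse-locally constant.

Let $U=\bigcup_{i\in I}W_i$, with $U$ coarse-open and each $W_i$ fine-open. Put $M=\bigoplus_{i\in I}k$, and define two fine sheaves:

- $E$ consists of the locally constant functions $s=(s_i)$ with values in $M$ such that each $s_i$ vanishes outside $W_i$.
- $E'$ consists of the locally constant functions with values in $k$ that vanish outside $U$.

Summing coordinates gives an epimorphism $E\to E'$. Indeed, the stalks of $E'$ vanish outside $U$, and on $W_i$ a constant lifts to the $i$-th coordinate.

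Let $x\in U$. Since $P$ is exact, the section $1\in E'(U)$ lifts to some $s\in E(U')$ on a coarse-open neighbourhood $U'\subset U$ of $x$. The function $s$ is coarse-locally constant, so after shrinking $U'$ we may assume it is constant. Its coordinates sum to $1$, so some $s_i$ is nonzero throughout $U'$. Hence $U'\subset W_i$, which proves condition 1. ∎

For example, take the Alexandrov and Scott topologies of a continuous poset. Every Scott-open neighbourhood of $x$ contains some $y\ll x$, and $\{z:y\ll z\}$ is a Scott-open subset of $\{z:y\le z\}$ (see [HH, §2]). The proof of the Lemma applies with this set in place of $y+\operatorname{Int}\gamma$. Theorem 2 thus also gives the quotient theorem of Harsu and Hyry, together with its derived version.

## References

- **[BGS]** U. Bauer, C. Gusel, L. Scoccola, *A metrically complete and Krull–Schmidt space of multiparameter persistence modules*, arXiv:2603.12049.
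- **[BP]** N. Berkouk, F. Petit, *Ephemeral persistence modules and distance comparison*, Algebr. Geom. Topol. 21 (2021), 247–277; arXiv:1902.09933.
- **[CCS]** F. Chazal, W. Crawley-Boevey, V. de Silva, *The observable structure of persistence modules*, Homology Homotopy Appl. 18 (2016); arXiv:1405.5644.
- **[Cu]** J. Curry, *Sheaves, Cosheaves and Applications*, Ph.D. thesis, University of Pennsylvania, 2014; arXiv:1303.3255.
- **[Ga]** P. Gabriel, *Des catégories abéliennes*, Bull. Soc. Math. France 90 (1962), 323–448.
- **[GZ]** P. Gabriel, M. Zisman, *Calculus of Fractions and Homotopy Theory*, Springer, 1967.
- **[HH]** M. Harsu, E. Hyry, *Ephemeral modules and Scott sheaves on a continuous poset*, arXiv:2411.16235.
- **[KZ]** T. Kuwagaki, B. Zhang, *Almost mathematics, Persistence module, and Tamarkin category*, arXiv:2503.15933.
- **[Mi]** E. Miller, *Stratifications of real vector spaces from constructible sheaves with conical microsupport*, arXiv:2008.00091.
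- **[Sc]** L. Scoccola, *Locally persistent categories and metric properties of interleaving distances*, Ph.D. thesis, University of Western Ontario, 2020.
- **[SGA4]** M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Tome 1, Lecture Notes in Math. 269, Springer, 1972.
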